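# Inverse statistics of smooth random-phase fields: exact laws for the ensemble and for a single snapshot

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exit-distance moments of random-phase fields with spectrum $E(k)\sim k^{-\alpha}$, $3\le\alpha<5$, are determined rigorously in any dimension $d$. The ensemble exponents are $\chi(p)=\min[p,\,N+(p-N)/h]$, where $h=(\alpha-1)/2$ and $N$ is the number of independent derivatives seen by the measurement. The case $N=1$ is the bi-fractal law proposed by Biferale *et al.* The proof needs only bounds on shell sums of the amplitudes, and it gives the logarithmic corrections. For a regular power law with $\alpha>3$ we also obtain the exact prefactors and the almost sure behavior of one snapshot. If $\alpha<3+2d/N$, its moments of order $p>N$ are asymptotic to the ensemble ones times a single random factor, which is positive exactly when the gradient vanishes somewhere. If $\alpha\ge3+2d/N$, the ensemble is still bi-fractal but almost no snapshot is. For exits from discs in two-dimensional incompressible fields the threshold is $\alpha=13/3$.

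PACS numbers: 47.27.Eq, 05.40.-a

---

Turbulent signals alternate bursts of activity with long quiet stretches. The bursts are measured by moments of the increments at a given separation [1]. The quiet stretches are better measured by prescribing the increment and recording the distance needed to reach it. These exit distances define the inverse statistics [2], which become essential for differentiable signals, whose increments scale trivially. For a one-dimensional signal with random phases and spectrum $k^{-2h-1}$, $1\le h<2$, Biferale *et al.* [3] proposed that the $p$-th exit moment scales with the exponent $\min(p,\,p/h+1-1/h)$, and checked this numerically. Their bi-fractal law is the reference against which two-dimensional turbulence has been found to be multifractal [3,4], and it has been applied to Lagrangian signals [5]. It was derived by counting the dimension of the zeros of the derivative. That argument does not control stretches that are flatter than $r^h$, gives no prefactor, and does not distinguish an average over phases from an average over one snapshot. We know of no later work that settles these points.

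This letter has two purposes. The first is to prove the bi-fractal law and to extend it to vector fields in any dimension. The individual amplitudes may be irregular, as they are when the phases of a turbulent field are randomized. The second is to determine what is measured on a single snapshot, prefactors included. The answer is governed by the local time of the gradient at zero.

Local times and zero sets of rough Gaussian fields are a classical subject [6,7], and images and graphs of random-phase series are studied in [8]. The threshold we shall meet is the one known for a Gaussian field to hit a point, including the borderline case [9]. From this literature we borrow the Fourier approach to local times, the use of martingales indexed by scale, and Talagrand's idea of giving each point its own favorable scales. We do not assume its results, since our fields are not Gaussian.

Consider on the torus $[0,2\pi)^d$ the field

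$$v(x)=\sum_k a_k\cos(k\cdot x+\theta_k),\tag{1}$$

with independent uniform phases and fixed real vector amplitudes. The sum runs over the integer vectors whose first nonzero coordinate is positive. A wave vector may be listed a bounded number of times, once for each polarization. Only the measured components are included in $v$. Displacements are taken in a subspace $\Pi$, for instance a line or the whole space, and we set

$$\omega(x,R)=\max_{t\in\Pi,\ |t|\le R}|v(x+t)-v(x)|,\qquad r(x,\delta)=\sup\{R\le1:\ \omega(x,R)<\delta\}.\tag{2}$$

For one component along a line, $r$ is the first forward or backward exit of [3], capped at 1. Brackets and $P$ refer to the phases, and an overbar denotes the average over $x$. We want the behavior of $T^{(p)}(\delta)=\langle r^p\rangle$ and of $\overline{r^p}$ as $\delta\to0$.

The gradient along $\Pi$ is $G(x)=-\sum b_k\sin(k\cdot x+\theta_k)$, where $b_k$ is the linear map $t\mapsto(k\cdot t)a_k$ on $\Pi$. The $b_k$ span a Euclidean space $V$ of dimension $N\ge1$. Let $S_j$ be the shell $2^j\le|k|<2^{j+1}$, let $1\le h<2$, and put $\xi=h-1$. We assume that, for all large $j$ and all $y\in V$,

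$$\sum_{S_j}|a_k|^2\le C\,2^{-2jh},\qquad \sum_{S_j}(y\cdot b_k)^2\ge c\,2^{-2j\xi}|y|^2.\tag{3}$$

Thus the slope is $\alpha=2h+1$, and every shell excites all the measured derivatives. The positive constants $c,C$ may change from line to line, and $\asymp$ means equality up to such constants. The subscripts $j$, $<n$ and $\ge n$ select the modes in $S_j$, below $2^n$ and from $2^n$ on. We write $\ell=\delta^{1/h}$. We put $\sigma(R)=1$ if $h>1$, and $\sigma(R)=\sqrt{\ln(e/R)}$ if $h=1$.

Two elementary estimates will be used throughout. The Bessel function obeys $|J_0(s)|\le(1+cs^2)^{-1/4}$, because $J_0=1-s^2/4+\dots$ near zero, $|J_0|<1$ elsewhere, and $J_0=O(s^{-1/2})$. Hence, for complex coefficients $z_k$ and any disjoint groups of modes,

$$\Big|\Big\langle \exp\Big(i\,{\rm Re}\sum z_ke^{i\theta_k}\Big)\Big\rangle\Big|=\prod_k|J_0(|z_k|)|\le\prod_{\rm groups}\Big(1+c\sum_{k\in\rm group}|z_k|^2\Big)^{-1/4}.\tag{4}$$

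This leads to a local limit theorem. Suppose that a sequence of random-phase sums has terms tending uniformly to zero, covariances bounded above and below, and a common integrable bound in (4). By Lindeberg's theorem and Fourier inversion, their densities are uniformly close to Gaussian ones. They are therefore eventually bounded below on each fixed ball.

For the second estimate, divide the torus into dyadic cubes of side $2\pi2^{-j}$, and let $Q_j(x)$ be the one containing $x$. Then

$$Y_j(x)=\sum_{l=0}^2 2^{j(h-l)}\sup_{Q_j(x)}|\nabla^lv_j|\qquad\text{satisfies}\qquad\langle e^{cY_j(x)^2}\rangle\le C.\tag{5}$$

Indeed, Sobolev's inequality bounds $Y_j^2$ by averages over the cube of finitely many squared, rescaled derivatives. Each derivative is sub-Gaussian at each point by Hoeffding's inequality, and Jensen's inequality gives (5). The $Y_j$ of different shells are independent. The maximum of $Y_j$ over $s$ cubes has mean at most $C\sqrt{\ln 2s}$.

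Now take $2^{-n}\asymp R$, use Taylor's formula for the shells $j<n$, and bound the others by their maxima. This gives

$$\Big\langle\max_{t\in\Pi,\,|t|\le R}|v(t)-v(0)-G_{<n}(0)t|\Big\rangle\le CR^2\sum_{j<n}2^{j(2-h)}+C\sum_{j\ge n}2^{-jh}\sqrt{1+j-n}\le CR^h.\tag{6}$$

Both (5) and (6) remain true for any subset of the modes.

We first show that long exits are rare. For every integer $M\ge0$, all $\delta>0$ and $0<R<1$,

$$P(r>R)\le C_M\Big(\frac{\delta}{R\,\sigma(R)}\Big)^N\Big(\frac{\delta}{R^h}\Big)^M.\tag{7}$$

By monotonicity it suffices to treat small $R$. Choose unit vectors $e\in\Pi$ and $e'$ such that $(e'\cdot a_k)(k\cdot e)$ is not identically zero. By (3), $\sum_{S_j}(e'\cdot a_k)^2(k\cdot e)^2\ge c2^{-2j\xi}$. Using also the first bound in (3), the modes of $S_j$ with $|k\cdot e|\ge c2^j$ satisfy $\sum(e'\cdot a_k)^2\ge c2^{-2jh}$. We call this set of modes a band.

Let $s=R/(M+1)$. For $1\le l\le M$, let $\Delta_l$ be the second difference of $e'\cdot v$ with step $se$, centered at $lse$. Mode $k$ enters $\sum u_l\Delta_l$ with the coefficient

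$$(e'\cdot a_k)(z-1)^2q(z),\qquad z=e^{isk\cdot e},\qquad q(z)=\sum_l u_lz^{l-1}.$$

Put $M'=2(N+M+1)$ and choose $M+M'$ bands in the range $c_M\le s|k|\le1$. Space them so that values of $z$ from different bands are at distance at least $c_M$ from each other and from 1. By Lagrange interpolation, $|q|$ cannot be smaller than $c|u|$ at $M$ such points. Hence $|q|\ge c|u|$ throughout at least $M'$ of the bands. On each of these the coefficients have Euclidean norm at least $cR^h|u|$.

Next, let $U$ be the projection on $V$ of the matrix of difference quotients $(v(Re_l)-v(0))/R$, where $e_l$ is an orthonormal basis of $\Pi$. Mode $k$ enters $U$ with a coefficient of size $O(|a_k||k|)$, equal to $ib_k+O(|a_k||k|^2R)$. We estimate the characteristic function of $(U/\sigma(R),\Delta/R^h)$ at $(y,u)$ in two cases.

If $|u|\ge|y|$, we take the above $M'$ bands as groups. On each of them the $y$ term has norm at most $C|y|R^\xi/\sigma(R)=o(|u|)$, so the $u$ term dominates.

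If $|u|<|y|$, we sort the shells with $2^j\le R^{-1/2}$ into $M'$ groups according to $j$ modulo $M'$. On each group the coefficients $iy\cdot b_k/\sigma(R)$ have norm at least $c|y|$. All other terms have norm at most $C|y|R^{2-h}(\sum|a_k|^2|k|^4)^{1/2}\le C|y|R^{1-h/2}$.

In both cases (4) gives the integrable bound $C(1+|y|+|u|)^{-M'/2}$, so the vector has a bounded density. Since $r>R$ forces $|U|\le C\delta/R$ and $|\Delta_l|\le4\delta$, (7) follows. Taking $y=0$ we also get, for small $R$,

$$P\big(\max_l|\Delta_l|\le8\delta\big)\le C_M(\delta/R^h)^M,\tag{8}$$

even if the modes with $|k|<c_M/R$ are deleted.

In the opposite direction, we claim that

$$P(r>R)\ge c\Big(\frac{\delta}{R\,\sigma(R)}\Big)^N\qquad\text{for}\quad\frac{\delta}{\sigma(\delta)}\le R\le c\ell.\tag{9}$$

We reserve some modes to adjust the slope. For $h>1$ these are $N$ fixed modes whose $b_k$ form a basis of $V$. For $h=1$ they are all the modes with $|k|\le R^{-1/(d+2)}$. In either case their Taylor remainder is surely at most $R^2\sum|a_k||k|^2\le CR^h$.

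With $n$ as in (6), write $G_{<n}(0)=G'+G''$, where $G'$ comes from the reserved modes. Put $\sigma=\sigma(R)$. There is an $\eta>0$ such that $G'$ has density at least $c\sigma^{-N}$ on the ball of radius $2\eta\sigma$, and $P(|G''|\le\eta\sigma)\ge c$. For $h>1$ take $\eta$ small. The first property holds because $\sin\theta$ has density at least $1/\pi$ on $(-1,1)$. The second holds because any finite number of terms of $G''$ are small with positive probability, while the tail has small variance. For $h=1$ take $\eta$ large, and use the local limit theorem for $G'/\sigma$ and Chebyshev's inequality for $G''/\sigma$.

By (6) and Markov's inequality, with probability at least $c$ the unreserved phases give both $|G''|\le\eta\sigma$ and a remainder at most $CR^h$. For $R\le c\ell$ the total remainder is then below $\delta/2$. Given these phases, $|G'+G''|<\min(\eta,\frac12)\delta/R$ has probability at least $c(\delta/R\sigma)^N$. On this event $r>R$, which proves (9).

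We now insert these bounds in $T^{(p)}=\int_0^1pR^{p-1}P(r>R)\,dR$. With $\epsilon=\delta/\sigma(\delta)$, use $P\le1$ for $R\le\epsilon$, and (7) with $M=0$ for $\epsilon\le R\le\ell$. Beyond $\ell$ use (7) with $M$ large, noting that $\sigma(\ell)/\sigma(R)\le R/\ell$. The bound (9) matches the result. Under the sole assumption (3) we arrive at

$$T^{(p)}(\delta)\asymp\begin{cases}\epsilon^p,&0<p<N,\\ \epsilon^N\ln(\ell/\epsilon),&p=N,\\ \epsilon^N\ell^{\,p-N},&p>N,\end{cases}\tag{10}$$

and the ensemble exponents are

$$\chi(p)=\min\Big(p,\ N+\frac{p-N}{h}\Big).\tag{11}$$

For $N=1$ this proves the law of [3]. The logarithm at the corner, noted there for a parabolic extremum, is present for every $1<h<2$. For the Kraichnan slope $\alpha=3$ [10], Eq. (10) reads $T^{(p)}\asymp\delta^p|\ln\delta|^{-\min(p,N)/2}$, with an extra factor $\ln|\ln\delta|$ at $p=N$.

We turn to prefactors and single snapshots. From now on $1<h<2$ and, in addition to (3),

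$$a_k=|k|^{-h-d/2}\big(A(k/|k|)+o(1)\big)\qquad(|k|\to\infty),\tag{12}$$

with $A$ bounded and Riemann integrable for each polarization. The small-scale profile of the field will be described by

$$w(t)={\rm Re}\int(e^{ik\cdot t}-1-ik\cdot t)\,|k|^{-h-d/2}A(k/|k|)\,dW(k),\qquad t\in\Pi.$$

The integral runs over the half-space and the polarizations, and $W$ is circular complex white noise with $\langle|dW|^2\rangle=dk$. For $d=1$, $w$ is an integrated fractional Brownian motion. Define

$$\tau(g)=\inf\{|t|:\ |gt+w(t)|\ge1\},\qquad K_p=\int_V\langle\tau(g)^p\rangle\,dg,\qquad D=d-N\xi.\tag{13}$$

Let $\rho$ be the density of $G(0)$, and $\|G\|$ the operator norm. We shall prove the following statements as $\delta\to0$.

**(a)** For $0<p<N$, $\delta^{-p}T^{(p)}\to\langle\|G\|^{-p}\rangle<\infty$, and almost surely $\delta^{-p}\overline{r^p}\to\overline{\|G\|^{-p}}$.

**(b)** For $p>N$, $\delta^{-\chi(p)}T^{(p)}\to K_p\,\rho(0)$, which is positive and finite.

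**(c)** If $D>0$, there is a random variable $L\ge0$ with mean $\rho(0)$ such that, for each $p>N$,

$$\delta^{-\chi(p)}\,\overline{r^p}\to K_p\,L\qquad\text{almost surely.}$$

Almost surely, $L>0$ if and only if $G$ has a zero.

**(d)** If $D\le0$, then almost surely $G$ has no zero. For any $D$, a snapshot whose gradient has no zero satisfies $\delta^{-p}\overline{r^p}\to\overline{\|G\|^{-p}}$ for all $p>0$.

We start with the densities. Let $\nu_{n,m}$ be the density of $G_{<m}(0)-G_{<n}(0)$, and let $\rho_n=\nu_{n,\infty}$. All these densities are even. Use $2N+4$ shells as groups in (4). For a fixed $j_0$ and $n+j_0\le m\le\infty$, the characteristic function is then at most $C(1+2^{-n\xi}|y|)^{-N-2}$. Therefore

$$\|\nu_{n,m}\|_\infty\le C2^{nN\xi},\qquad\|\nabla\nu_{n,m}\|_\infty\le C2^{n(N+1)\xi},\qquad\|\nabla\nu_{n,m}\|_2^2\le C2^{n(N+2)\xi}.\tag{14}$$

The splitting $G'+G''$ used above shows that $\rho(0)>0$. By (12) and the local limit theorem, for each $B$ and all large $n$,

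$$\rho_n(g)\ge c_B2^{nN\xi}\qquad\text{for}\quad|g|\le B2^{-n\xi}.\tag{15}$$

By (5), $G$ is Hölder continuous of order $\xi/2$, with a Hölder constant $\mathcal H$ of finite mean. Thus $r/\delta\to1/\|G(x)\|$ wherever $G(x)\ne0$, uniformly if $G$ has no zero. This gives the second assertion in (d).

For (a), note that $r/\delta\le\Omega:=\sup_{R\le1}R/\omega(x,R)$. We bound $P(\Omega>s)$ for large $s$. By (7), each dyadic range of $R$ above $s^{-2(N+1)/\xi}$ contributes at most $Cs^{-N}$. Smaller $R$ require $\|G(x)\|<2/s$ or $\mathcal H>s^N$, which again has probability at most $Cs^{-N}$. Hence $P(\Omega>s)\le Cs^{-N}\ln s$. So $\langle\Omega^p\rangle<\infty$ for $p<N$, and dominated convergence proves (a).

Next we construct $L$. Let $\mathcal F_n$ be generated by the phases with $|k|<2^n$. Then

$$L_n=\overline{\rho_n(G_{<n})}\tag{16}$$

is a nonnegative martingale with mean $\rho(0)$. It converges almost surely to a finite limit $L$.

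We need a variance estimate for a slightly more general martingale. Take a dyadic cube $Q$ of side $2\pi2^{-n}$ and a probability measure $\mu$ on $V$. For $n\le j\le m-j_0$, put

$$\Phi_j=\mu*\nu_{j,m},\qquad Z_j=\overline{\mathbf 1_Q\,\Phi_j(G_{<j})}.$$

By the Poincaré inequality, the variance of a Lipschitz function of independent uniform angles is at most the mean square of its gradient. For $k\in S_j$,

$$\frac{\partial Z_{j+1}}{\partial\theta_k}=-\overline{\mathbf 1_Q\,\nabla\Phi_{j+1}(G_{<j+1})\cdot b_k\cos(k\cdot x+\theta_k)}.$$

This is a Fourier coefficient multiplied by $b_k$, and $|b_k|^2\le C2^{-j(2\xi+d)}$. Summing the squares by Bessel's inequality gives

$$\langle(Z_{j+1}-Z_j)^2\,|\,\mathcal F_n\rangle\le C2^{-j(2\xi+d)}\;\overline{\mathbf 1_Q\,\big\langle|\nabla\Phi_{j+1}(G_{<j+1})|^2\,\big|\,\mathcal F_n\big\rangle}\le C2^{-(j+n)D}.\tag{17}$$

In the last step, if $j\ge n+j_0$, we use the first bound of (14) for the conditional density of $G_{<j+1}$ and the third for $\nabla\Phi_{j+1}$. If $j<n+j_0$, the second bound suffices.

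Suppose $D>0$. With $n=0$, $m=\infty$ and $\mu$ a point mass at zero, (17) shows that $L_j\to L$ in mean square. Hence $\langle L\rangle=\rho(0)$. Now take $\mu$ uniform on a small ball around zero. The bound (17) does not depend on the radius, and $Z_j\to L_j$ as the ball shrinks. So $L$ is the mean-square limit of the fraction of space where $G$ lies in the ball, divided by the volume of the ball. In other words, $L$ is the local time of $G$ at zero. In particular, $L=0$ almost surely on the event that $G$ has no zero.

To prove the converse, let $\mathcal E_n\in\mathcal F_n$ be the event that some dyadic cube $Q$ of side $2\pi2^{-n}$ satisfies

$$\sup_Q\big(|G_{<n}|+2^{-n}|\nabla G_{<n}|\big)\le B2^{-n\xi}.\tag{18}$$

We claim that, for a suitable deterministic $B$, a zero of $G$ almost surely forces infinitely many $\mathcal E_n$. If $G(x)=0$, then $G_{<n}(x)=-G_{\ge n}(x)$. The left side of (18) on $Q_n(x)$ is therefore at most

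$$C2^{-n\xi}\sum_j2^{-\beta|j-n|}Y_j(x),\qquad\beta=\min(\xi,1-\xi).$$

Apply Chernoff's bound to the independent $Y_j$, a union bound over $2^{nd}$ cubes, and the Borel–Cantelli lemma. Almost surely, $\sum_{j<n}Y_j(x)\le Cn$ for all $x$ and all large $n$, with $C$ deterministic. It follows that the averages over $n<n'$ of $\sum_j2^{-\beta|j-n|}Y_j(x)$ are eventually bounded by a deterministic constant. For $B$ large, (18) then holds on $Q_n(x)$ for at least half of these $n$. This proves the claim.

Let $D>0$. On $\mathcal E_n$, take the first cube satisfying (18) and consider $Z_j=\overline{\mathbf 1_Q\rho_j(G_{<j})}\le L_j$. By (15), $Z_n\ge c2^{-nD}$. By (17), the conditional variance of $Z_\infty$ is at most $C2^{-2nD}$. The Cauchy–Schwarz inequality gives $P(L>0\,|\,\mathcal F_n)\ge c$ on $\mathcal E_n$. By Lévy's zero-one law, this conditional probability tends to the indicator of $L>0$. Hence $L>0$ almost surely when $G$ has a zero.

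Let instead $D\le0$. Fix a large $\Lambda$ and then a much larger integer $s$. On $\mathcal E_n$, let $x_0$ be the center of the cube, and consider

$$\Gamma_n(y)=2^{n\xi}(G_{<n+s}-G_{<n})(x_0+2^{-n}y).$$

This field is independent of $\mathcal F_n$. By Lindeberg's theorem, with tightness from (5), it converges in law, locally uniformly, to a centered Gaussian field. For each $|g|\le B$, the support of the limit contains a function equal to $g$ at the origin, with Lipschitz constant at most $CB$ independently of $s$. Such a function is the conditional mean of the lowest shell given that it equals $g$ at the origin, which belongs to the Cameron–Martin space.

Take $g=-2^{n\xi}G_{<n}(x_0)$. With positive conditional probability, $\Gamma_n$ is within $\frac12 2^{-s\xi}$ of this function for $|y|\le\Lambda2^{-s}$. By weak convergence and compactness, the probability is bounded below uniformly in $g$ and in large $n$. On the corresponding ball we then have

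$$2^{n\xi}|G_{<n+s}|\le CB\Lambda2^{-s}+\tfrac12 2^{-s\xi}\le2^{-s\xi}.$$

So (15) gives $L_{n+s}\ge c\Lambda^d$, with $c$ independent of $\Lambda$ and $s$. By Lévy's law again, a zero of $G$ forces $\sup_nL_n\ge c\Lambda^d$ for every $\Lambda$. Since $L_n$ converges, there is almost surely no zero. This completes (d).

It remains to prove the limits in (b) and (c). Fix $p>N$. For functions on $\Pi$ write $[f]_\lambda=\max_{|t|\le\lambda}|f(t)|$, and let $f_x(t)=(v(x+\ell t)-v(x))/\delta$. Since $\delta^{\chi(p)}=\ell^{p+N\xi}$,

$$\delta^{-\chi(p)}r^p=\ell^{-N\xi}\int_0^{1/\ell}p\lambda^{p-1}\,\mathbf 1\{[f_x]_\lambda<1\}\,d\lambda.$$

We modify this expression in three ways, using a small fixed $\gamma>0$. The constants in $O(\gamma)$ will not depend on $\gamma$.

First, we keep only $\ell^\gamma\le\lambda\le\ell^{-\gamma}$. By (7), the part dropped has mean $O(\ell^c)$.

Second, we replace the indicator by $\psi([f_x]_\lambda)$, where $0\le\psi\le1$ is Lipschitz and vanishes beyond 2.

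Third, we choose $2^m\asymp\ell^{-1+3\gamma/(2-h)}$ and replace the modes below $2^m$ by their tangent:

$$\tilde f_x(t)=\ell^{-\xi}G_{<m}(x)t+\big(v_{\ge m}(x+\ell t)-v_{\ge m}(x)\big)/\delta.$$

Taylor's formula gives $[f_x-\tilde f_x]_{\ell^{-\gamma}}\le C\ell^\gamma\max_{j<m}\sup Y_j$. By (5), this is at most $\ell^{\gamma/2}$ for all $x$, outside an event of probability smaller than any power of $\ell$. We are thus led to

$$X=\overline{F(\tilde f_x)},\qquad F(f)=\ell^{-N\xi}\int_{\ell^\gamma}^{\ell^{-\gamma}}p\lambda^{p-1}\psi([f]_\lambda)\,d\lambda.\tag{19}$$

Averaging over the high modes gives $\langle X|\mathcal F_m\rangle=\overline{\phi(G_{<m})}$, where

$$\phi(g)=\big\langle F\big(\ell^{-\xi}(g+G_{\ge m}(0))t+w_\ell(t)\big)\big\rangle,\qquad w_\ell(t)=\frac{v_{\ge m}(\ell t)-v_{\ge m}(0)-\ell G_{\ge m}(0)t}{\delta}.$$

The field $w_\ell$ converges in law to $w$, uniformly on compact sets. To see this, consider the modes with $\kappa\le\ell|k|\le1/\kappa$. They give terms of size $O(\ell^{d/2})$, and their covariance is a Riemann sum. Lindeberg's theorem applies, and (5) gives tightness. Summing (5) over the remaining shells as in (6), their contribution to $[w_\ell]_\lambda$ has a mean that vanishes with $\kappa$, uniformly in $\ell$.

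A change of variable in $g$ now gives the mass of $\phi$:

$$c_\ell:=\int_V\phi=\int_{\ell^\gamma}^{\ell^{-\gamma}}p\lambda^{p-1}\Big\langle\int_V\psi([gt+w_\ell]_\lambda)\,dg\Big\rangle d\lambda\ \longrightarrow\ c(\psi).\tag{20}$$

Here $c(\psi)$ is the same expression with $w$ in place of $w_\ell$ and $0<\lambda<\infty$. The passage to the limit is justified as follows. The inner integral is continuous in $w_\ell$. It is at most $C\lambda^{-N}$, because two admissible $g$ differ by at most $4/\lambda$ in operator norm. It vanishes unless the second differences of $v_{\ge m}$ at scale $R=\lambda\ell$ are at most $8\delta$. Since $2^mR\to0$ uniformly in our range, (8) bounds the probability of this by $C_M\lambda^{-Mh}$. Dominated convergence therefore applies, and $c(\psi)<\infty$.

The kernel $\phi$ is concentrated near zero. Indeed, a nonzero value of $F$ requires $|g+G_{\ge m}(0)|\le C\ell^{\xi-\gamma}(2+[w_\ell]_1)$, and the integral of $F$ over $g$ is surely at most $C\ell^{-\gamma p}$. Also $\langle[w_\ell]_1\rangle\le C$ and $\langle|G_{\ge m}(0)|\rangle\le C2^{-m\xi}$. Hence $\int|g|\phi\le C\ell^{\xi-O(\gamma)}$.

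Choose $2^n\asymp\ell^{-\gamma}$. Then $\langle X|\mathcal F_n\rangle=\overline{(\phi*\nu_{n,m})(G_{<n})}$, while $\rho_n=\rho_m*\nu_{n,m}$. Comparing both convolutions with $\nu_{n,m}$, and using (14), we find

$$|\langle X|\mathcal F_n\rangle-c_\ell L_n|\le\|\nabla\nu_{n,m}\|_\infty\Big(\int|g|\phi+c_\ell\langle|G_{\ge m}(0)|\rangle\Big)\le C\ell^{\xi-O(\gamma)}.\tag{21}$$

In particular $\langle X\rangle\to c(\psi)\rho(0)$, whatever the sign of $D$.

For $D>0$ we also control the fluctuations. Apply (17) on the whole torus with $\mu=\phi/c_\ell$. The shells from $n$ to $m-j_0-1$ contribute at most $C2^{-nD}$ to $\langle(X-\langle X|\mathcal F_n\rangle)^2\rangle$.

To all higher shells we apply the Poincaré inequality at once. It suffices to do so for finitely many phases, with the others frozen, and to pass to the limit by martingale convergence. Move these phases with velocities satisfying $\sum\dot\theta_k^2=1$. By (12) and Parseval's identity, $\overline{|\dot v_j|^2}\le C2^{-j(2h+d)}$. Sobolev's inequality on each dyadic cube, summed over the cubes, then gives

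$$\sum_Q\sup_Q|\dot v_j|^2\le C2^{-2jh},\qquad\overline{\max_{|t|\le R}|\dot v_j(x+t)|^2}\le C(R+2^{-j})^d\,2^{-2jh}.$$

Take $R=\ell^{1-\gamma}$ and sum the square roots over $j\ge m$. The $j_0$ shells below $m$ enter through their tangent, and each contributes at most $C\ell^{-\xi-\gamma}2^{-j(\xi+d/2)}$ in spatial root mean square. Altogether, the rate of change of $\tilde f_x$ in the norm $[\,\cdot\,]_{\ell^{-\gamma}}$ has spatial root mean square at most $C\ell^{d/2-O(\gamma)}$.

In this norm $F$ has Lipschitz constant at most $C\ell^{-N\xi-O(\gamma)}$. Moreover, $F$ vanishes near any $f$ with $[f]_{\ell^\gamma}>2$. Let $\vartheta$ be the fraction of space where $[\tilde f_x]_{\ell^\gamma}\le2$. By Cauchy–Schwarz,

$$|\nabla_\theta X|^2\le C\ell^{\,d-2N\xi-O(\gamma)}\,\vartheta.$$

Given the modes from $2^m$ on, the condition defining $\vartheta$ confines $G_{<m}(x)$ to a set of diameter $C\ell^{\xi-\gamma}$. Hence $\langle\vartheta\rangle\le C\ell^{N(\xi-\gamma)}$ by (14), and the higher shells contribute at most $C\ell^{D-O(\gamma)}$. Together with (21), for $\gamma$ small enough,

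$$\langle(X-c_\ell L_n)^2\rangle\le C\ell^c.\tag{22}$$

Along any geometric sequence of $\ell$, the Borel–Cantelli lemma now gives $X\to c(\psi)L$ almost surely. It also shows that the dropped range of $\lambda$ and the tangent error are almost surely negligible.

Finally we remove $\psi$. Let $\psi_+$ decrease from 1 to 0 on $[1+\eta,1+2\eta]$, and let $\psi_-$ do so on $[1-2\eta,1-\eta]$. Up to the negligible errors just listed, the corresponding $X$ enclose $\delta^{-\chi(p)}\overline{r^p}$. The field $w(\lambda t)$ has the law of $\lambda^hw(t)$, so replacing the barrier 1 by $s$ in (13) multiplies $K_p$ by $s^{\chi(p)}$. Therefore

$$(1-2\eta)^{\chi(p)}K_p\le c(\psi_-)\le K_p\le c(\psi_+)\le(1+2\eta)^{\chi(p)}K_p.$$

Thus $K_p$ is finite, and it is positive because $\tau>0$. Letting $\eta\to0$ proves (b), and proves (c) along geometric sequences. Since $r$ is monotone in $\delta$ and the ratio of the sequence can be taken arbitrarily close to 1, (c) holds as $\delta\to0$.

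These results take a simple form in the cases of physical interest. If one component is measured, then $N\le d$, so $D>0$, and $G$ vanishes at the maximum of $v$. Hence $L>0$ almost surely. This covers the one-dimensional signals of [3], and also longitudinal and transverse exits in random-phase flows satisfying (3) and (12). For all $3<\alpha<5$, one snapshot is then enough to observe the bi-fractal law. Its moments of order $p>N$ differ from the ensemble ones by the common factor $L/\rho(0)$. Their ratios have the deterministic prefactors $K_p/K_{p'}$, which do not depend on the large scales.

The situation changes when the whole velocity of an isotropic incompressible field is monitored in a ball. The $b_k$ then span the traceless matrices, so $N=d^2-1$, and the condition $D\le0$ becomes

$$\alpha\ge3+\frac{2d}{d^2-1}.$$

The threshold is $13/3$ in two dimensions and $15/4$ in three. Below it, a snapshot is bi-fractal precisely when its gradient has a zero, which happens with positive probability. At and above it, almost every snapshot has the trivial exponents $p$, while the ensemble still follows (11). The ensemble moments of order $p>N$ are then carried by increasingly rare realizations.

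In conclusion, we have proved the bi-fractal law of inverse statistics, extended it to vector fields in any dimension, and found its prefactors and its range of validity for a single snapshot. Since (10) holds for all amplitudes obeying (3), irregular amplitudes alone cannot produce anomalous ensemble exponents. This supports the use of phase randomization as a test for coherent structures [3,4], and the prefactor ratios give a sharper form of that test. Our results concern random phases and the limit $\delta\to0$ without a dissipative cutoff. They do not determine the exponents of Navier–Stokes turbulence, where the phases are correlated. A natural next step is to ask whether, in that case too, the large exit moments of a snapshot share a single factor tied to the zeros of the velocity gradient.

---

[1] U. Frisch, *Turbulence: The Legacy of A. N. Kolmogorov* (Cambridge University Press, 1995).

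[2] M. H. Jensen, Phys. Rev. Lett. **83**, 76 (1999); L. Biferale, M. Cencini, D. Vergni and A. Vulpiani, Phys. Rev. E **60**, R6295 (1999).

[3] L. Biferale, M. Cencini, A. Lanotte, D. Vergni and A. Vulpiani, Phys. Rev. Lett. **87**, 124501 (2001); arXiv:nlin/0101013.

[4] L. Biferale, M. Cencini, A. Lanotte and D. Vergni, Phys. Fluids **15**, 1012 (2003); arXiv:nlin/0204014.

[5] See the review by G. Boffetta, A. Mazzino and A. Vulpiani, J. Phys. A **41**, 363001 (2008); arXiv:0809.0196.

[6] S. M. Berman, Trans. Amer. Math. Soc. **143**, 269 (1969); D. Geman and J. Horowitz, Ann. Probab. **8**, 1 (1980).

[7] J.-P. Kahane, *Some Random Series of Functions*, 2nd ed. (Cambridge University Press, 1985).

[8] C.-K. Lai, K.-S. Lau and P.-F. Zhang, arXiv:2603.05986.

[9] M. Talagrand, Probab. Theory Relat. Fields **112**, 545 (1998); R. C. Dalang, C. Mueller and Y. Xiao, Ann. Probab. **45**, 4700 (2017); Y. Hakiki, C. Y. Lee and Y. Xiao, arXiv:2604.08129.

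[10] R. H. Kraichnan, Phys. Fluids **10**, 1417 (1967).
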